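# A short proof of the existence and decomposition theorems for parity modules of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braden, Huh, Matherne, Proudfoot and Wang proved that a matroid has a unique parity module over any field. They also proved that every pure module over the graded Möbius algebra is a direct sum of shifts of parity modules of restrictions. Their proof uses auxiliary categories of sheaves and cosheaves on the lattice of flats. We give a direct proof, including the multiplicity formula, from three elementary lemmas and Fitting's lemma. The main observation is that flabbiness is a divisibility condition on socle elements. It can be forced by adjoining the missing quotients, and doing so preserves coflabbiness.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a field and $L$ a geometric lattice of rank $d$, with least element $\hat0$ and greatest element $\hat1$. We call its elements flats. The *graded Möbius algebra* $H=H(L)$ has a $k$-basis $\{y_F\}_{F\in L}$, with $\deg y_F=\operatorname{rk}F$ and

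$$
y_Fy_G=\begin{cases}y_{F\vee G}&\text{if }\operatorname{rk}(F\vee G)=\operatorname{rk}F+\operatorname{rk}G,\\ 0&\text{otherwise.}\end{cases}
$$

Its identity is $y_{\hat0}$, and the other basis vectors span the maximal ideal $\mathfrak m$. For a flat $F$, put $L^F=[\hat0,F]$ and $H^F=H(L^F)$. This algebra is the quotient of $H$ by the span of the $y_G$ with $G\not\le F$, so $H^F$-modules are also $H$-modules.

Modules are finite-dimensional and $\mathbb Z$-graded, homomorphisms preserve degree, and $M[j]^i=M^{i+j}$. For an upper (upwardly closed) set $\Sigma\subseteq L$, put

$$
\operatorname{ann}_\Sigma M=\{m\in M: y_Fm=0\text{ for all }F\in\Sigma\},\qquad \operatorname{span}_\Sigma M=\sum_{F\in\Sigma}y_FM .
$$

Following [1], a module $M$ is

- *flabby* if $\operatorname{ann}_{\Sigma}M+\operatorname{ann}_{\Sigma'}M=\operatorname{ann}_{\Sigma\cap\Sigma'}M$ for all upper sets $\Sigma,\Sigma'$;
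- *coflabby* if $\operatorname{span}_{\Sigma}M\cap\operatorname{span}_{\Sigma'}M=\operatorname{span}_{\Sigma\cap\Sigma'}M$ for all upper sets $\Sigma,\Sigma'$;
- *pure* if it is both.

Let $S_F(M)=\{v\in y_FM:\mathfrak mv=0\}$ be the socle of $y_FM$. The *costalk–stalk homomorphism* is the natural map

$$
\beta_F(M)\colon\ S_F(M)[\operatorname{rk}F]\longrightarrow (y_FM/\mathfrak m y_FM)[\operatorname{rk}F].
$$

The four parts of the following theorem are, in order, Theorems A, D, F and B of [1].

**Theorem.** *Let $L$ be any geometric lattice and $k$ any field.*

1. *Up to isomorphism, there is a unique indecomposable pure $H$-module $E(L)$ that has an element $x$ of degree $0$ with $y_{\hat1}x\neq0$.*
2. *The indecomposable pure $H$-modules are exactly the modules $E(L^F)[j]$, for $F\in L$ and $j\in\mathbb Z$. These are pairwise non-isomorphic.*
3. *Every pure $H$-module $M$ satisfies*
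$$M\cong\bigoplus_{F\in L}\operatorname{im}\beta_F(M)\otimes E(L^F).$$
4. *The module $E(L)$ lives in degrees $0,\dots,d$ and is one-dimensional in degrees $0$ and $d$. Moreover, $E(L_1\times L_2)\cong E(L_1)\otimes E(L_2)$.*

The module $E(L)$ is called the *parity module* of $L$.

### 1.2. Previous work

The theorem is due to Braden, Huh, Matherne, Proudfoot and Wang, and theirs is the only proof I know. For parts 1–3 it occupies [1, §§6–8] and has four stages.

- Modules are replaced by "exploded modules". These have one vector space for each flat, two families of maps, and relations governed by modular pairs. Modules are shown to be equivalent to regular exploded modules.
- Exploded modules are localized to upper sets, and purity is translated into properties of a sheaf and a cosheaf.
- Objects are extended one flat at a time, by constructing and then factoring a map from a colimit to a limit.
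- Indecomposability is tracked through these extensions by a condition called tautness.

This takes about fifteen intermediate statements, not counting those needed only for duality or for discrete valuation rings.

Existence alone can also be deduced from the purity of the augmented Chow ring [1, §4]. That route relies on Poincaré duality and other structural results for that ring [2, 3]. Over $\mathbb Q$, the parity module is the intersection cohomology module of [2], as shown in [1]. Amini, Huh and Larson [4] prove a related decomposition theorem for real modules satisfying the Hodge–Riemann relations. Braden and Proudfoot [5] survey constructions by sheaves on posets, including in positive characteristic.

### 1.3. What is new

The new result is the proof in Section 2. It works entirely with ordinary $H$-modules, and needs no exploded modules, sheaves, modular pairs, tautness or Chow rings. It uses no result of [1], and the only fact it quotes is Fitting's lemma.

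The simplification comes from a divisibility criterion for flabbiness (Lemma 1) and a gluing construction of a pure module (Lemma 2). We never need to keep the construction minimal, because we take a direct summand at the end. The proof also applies to a larger class of algebras (Section 3).

Section 4, which the Theorem does not depend on, uses the same construction to recover the comparison between characteristics [1, Theorem E]. We do not reprove the identifications in [1] with intersection cohomology or with the hypercohomology of parity sheaves.

Several ideas are borrowed. Adjoining missing solutions goes back to Baer's construction of injective modules [8], and Ringel builds tilting modules by a similar sweep through a poset [7]. Lemma 3 is a module version of the extension property in [1, §8.2], proved here directly in the style of Ulm's theorem [9]. Extending maps in both directions and then using indecomposability is the uniqueness argument for parity sheaves in [6].

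## 2. The proof

Write $\langle\ \rangle$ for linear span. The only property of geometric lattices that we need is

$$
\mathfrak m\,y_F=\langle y_G: G>F\rangle . \tag{1}
$$

The inclusion $\subseteq$ follows from the multiplication rule. For $\supseteq$, if $G$ covers $F$, then $G=F\vee a$ for an atom $a$, so $y_G=y_ay_F$. Now iterate along a chain from $F$ to $G$. In particular,

$$\operatorname{span}_{\{G\ge F\}}M=y_FM,\qquad \operatorname{span}_{\{G>F\}}M=\mathfrak my_FM.$$

Since $\operatorname{ann}_\Sigma$ and $\operatorname{span}_\Sigma$ commute with direct sums, a direct summand of a flabby or coflabby module has the same property. A pure $H^F$-module is pure over $H$, because its annihilators and spans depend only on $\Sigma\cap L^F$.

### 2.1. Flabbiness is divisibility

Say that an element $n$ of a module is *supported on $F$* if $y_Gn=0$ for all $G\not\le F$.

**Lemma 1.** *A module $M$ is flabby if and only if the following holds for every flat $F$.*

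$(\ast_F)$ *Every $v\in S_F(M)$ equals $y_Fn$ for some $n\in M$ supported on $F$.*

*Proof.* Let $M$ be flabby and let $v=y_Fm\in S_F(M)$. By (1), $y_Gm=0$ for all $G>F$. Since

$$\{G>F\}=\{G\ge F\}\cap\{G\not\le F\},$$

flabbiness gives $m=m'+n$ with $y_Fm'=0$ and $n$ supported on $F$. Then $v=y_Fn$.

Conversely, assume $(\ast_F)$ for all $F$. An element supported on a flat outside an upper set $\Sigma$ lies in $\operatorname{ann}_\Sigma M$. We show by induction on $|L\setminus\Sigma|$ that such elements span $\operatorname{ann}_\Sigma M$.

If $\Sigma=L$, the annihilator is zero. Otherwise, take $F$ maximal in $L\setminus\Sigma$, and let $m\in\operatorname{ann}_\Sigma M$. By (1), $y_Fm\in S_F(M)$, so $y_Fm=y_Fn$ with $n$ supported on $F$. Then $m-n\in\operatorname{ann}_{\Sigma\cup\{F\}}M$, and the induction hypothesis applies.

Flabbiness follows, because a flat lies outside $\Sigma\cap\Sigma'$ exactly when it lies outside $\Sigma$ or outside $\Sigma'$. ∎

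### 2.2. Constructing a pure module

Call a basis of $M$ *labelled* if each of its vectors is assigned a flat in such a way that, for every $F$, the vectors with label $\ge F$ span $y_FM$. Then $\operatorname{span}_\Sigma M$ is spanned by the vectors with label in $\Sigma$. Hence a module with a labelled basis is coflabby. By (1), the basis $\{y_F\}$ of $H$ is labelled.

**Lemma 2.** *There is a pure module $T\supseteq H$, with a labelled basis, such that $T/H$ lives in degrees $1,\dots,d-1$.*

*Proof.* Let $M$ be a module with a labelled basis, let $G$ be a flat, and put $S=S_G(M)$. To force $(\ast_G)$, we glue copies of $H^G$ to $M$ along $S$:

$$
M'=\bigl(M\oplus (H^G\otimes S[\operatorname{rk}G])\bigr)\big/\{v-y_G\otimes v: v\in S\}.
$$

Here $H$ acts on the first tensor factor. The relations form a graded submodule, because $\mathfrak m$ kills both $S$ and the element $y_G\in H^G$.

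As a vector space, $M'=M\oplus\bigoplus_{J<G}y_J\otimes S$, and $M$ is a submodule. For every flat $F$,

$$
y_FM'=y_FM\ \oplus\bigoplus_{F\le J<G}y_J\otimes S. \tag{2}
$$

Indeed, $y_FH^G=\langle y_J:F\le J\le G\rangle$. The term $J=G$ occurs only if $F\le G$, and then it contributes $S\subseteq y_GM\subseteq y_FM$.

Equation (2) has three consequences.

- The module $M'$ has a labelled basis. Add to the basis of $M$ a basis of each $y_J\otimes S$ with $J<G$, labelled by $J$.
- Unless $F<G$, we have $y_FM'=y_FM$, and so $S_F(M')=S_F(M)$. For such $F$, condition $(\ast_F)$ passes from $M$ to $M'$.
- The module $M'$ satisfies $(\ast_G)$. Each $v\in S_G(M')=S$ equals $y_G(1\otimes v)$, and $1\otimes v$ is supported on $G$.

Start with $M=H$, and perform this step once for each $G\ne\hat1$, in order of weakly decreasing rank. Call the result $T$. No step undoes an earlier one, and $(\ast_{\hat1})$ holds in every module. So $T$ is flabby by Lemma 1. It has a labelled basis, so it is pure.

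For the degrees, suppose that $M/H$ lives in degrees $1,\dots,d-1$ just before the step at $G$. Then $y_GM$ lives in degrees $\operatorname{rk}G,\dots,d$, and its part of degree $\operatorname{rk}G$ is $ky_G$. Since $G\ne\hat1$, we have $\mathfrak my_G\ne0$. So every nonzero homogeneous $v\in S$ satisfies $\operatorname{rk}G<\deg v\le d$. For $J<G$, the new vector $y_J\otimes v$ has degree $\deg v-\operatorname{rk}G+\operatorname{rk}J$, which lies between $1$ and $d-1$. ∎

### 2.3. Extending homomorphisms

**Lemma 3.** *Let $M$ be coflabby, $N$ flabby, and $\Sigma$ an upper set. Let $f\colon\operatorname{span}_\Sigma M\to N$ be a homomorphism with $f(y_GM)\subseteq y_GN$ for all $G\in\Sigma$. Then $f$ extends to a homomorphism $M\to N$.*

*Proof.* We first show that for each $m\in M$ there is $n\in N$ with

$$
f(y_Gm)=y_Gn\qquad\text{for all }G\in\Sigma. \tag{3}
$$

Start with $n=0$, and correct these equations one at a time, in order of weakly decreasing rank. When we reach $G$, the error $v=f(y_Gm)-y_Gn$ lies in $y_GN$. The equations already hold for all flats above $G$, so $\mathfrak mv=0$ by (1). By Lemma 1, $v=y_Gn'$ with $n'$ supported on $G$. Replacing $n$ by $n+n'$ corrects the equation for $G$ and leaves the earlier ones unchanged. This proves (3). If $m$ is homogeneous, we may replace $n$ by its component of degree $\deg m$.

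Now suppose $\Sigma\neq L$, and take $F$ maximal in $L\setminus\Sigma$. Choose homogeneous $m_i\in M$ such that the $y_Fm_i$ give a basis of $y_FM/\mathfrak my_FM$. Coflabbiness gives $y_FM\cap\operatorname{span}_\Sigma M=\mathfrak my_FM$, so

$$
\operatorname{span}_{\Sigma\cup\{F\}}M=\operatorname{span}_\Sigma M\oplus\bigoplus_i k\,y_Fm_i .
$$

Choose $n_i$ of the same degree as $m_i$ satisfying (3), and extend $f$ linearly by $f(y_Fm_i)=y_Fn_i$. By (1) and (3), $f(ay_Fm_i)=ay_Fn_i$ for all $a\in\mathfrak m$, so the extension is a homomorphism. It maps $y_FM$ into $y_FN$, since $f(y_GM)\subseteq y_GN\subseteq y_FN$ for $G>F$. Thus the hypothesis holds for $\Sigma\cup\{F\}$. Repeat until $\Sigma=L$. ∎

### 2.4. Proof of the Theorem

Write $T$ as a direct sum of indecomposable modules. Since $T^0=k\cdot1$, one summand contains $1$. Call it $E(L)$. It is pure, and $H\subseteq E(L)\subseteq T$. This proves existence in part 1 and the degree statements in part 4.

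Put $E_F=E(L^F)$. This is an indecomposable pure $H$-module with

$$
y_FE_F=ky_F\ne0,\qquad y_GE_F=0\ \text{ for } G\not\le F. \tag{4}
$$

**Claim.** *If $M$ is indecomposable and pure, and $\beta_F(M)\neq0$, then $M$ is isomorphic to a shift of $E_F$.*

Choose a homogeneous $v\in S_F(M)$ outside $\mathfrak my_FM$. After shifting $M$, assume $\deg v=\operatorname{rk}F$. Define $f\colon y_FE_F\to y_FM$ by $f(y_F)=v$. Choose a graded linear map $g\colon y_FM\to y_FE_F$ that kills $\mathfrak my_FM$ and sends $v$ to $y_F$.

Both maps are homomorphisms satisfying the hypothesis of Lemma 3 for $\Sigma=\{G\ge F\}$. They therefore extend to $f\colon E_F\to M$ and $g\colon M\to E_F$. The composite $gf$ fixes $y_F$, so it is not nilpotent. Fitting's lemma says that an endomorphism of a finite-dimensional indecomposable graded module is nilpotent or invertible. So $gf$ is invertible, and $E_F$ is a direct summand of $M$. This proves the claim.

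*Part 2.* Let $M$ be indecomposable and pure. Take $F$ maximal with $y_FM\neq0$. Then $\mathfrak my_FM=0$ by (1), so $\beta_F(M)$ is the identity map of a nonzero space. By the claim, $M\cong E_F[j]$ for some $j$. By (4), $F$ is the largest flat with $y_FE_F[j]\ne0$, and this space lies in degree $\operatorname{rk}F-j$. So the module determines $F$ and $j$.

*Part 1.* If $E_F[j]$ has an element $x$ of degree $0$ with $y_{\hat1}x\neq0$, then (4) forces $F=\hat1$ and $j=0$. This proves uniqueness.

*Part 3.* By the claim and part 2, $\beta_G(E_F)=0$ for $G\neq F$. By (4), $\operatorname{im}\beta_F(E_F)$ is $k$, in degree $0$. So the formula holds for $M=E_F$. Both sides commute with shifts and direct sums, so by part 2 it holds for every pure module.

*Products.* Put $E_i=E(L_i)$, and let $T_i$ be the corresponding module from Lemma 2. A tensor product of labelled bases is labelled. Hence $T_1\otimes T_2$ is coflabby, and so is its summand $E_1\otimes E_2$.

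For $F=(F_1,F_2)$, we have $y_F(E_1\otimes E_2)=y_{F_1}E_1\otimes y_{F_2}E_2$. Since $\mathfrak m$ is generated by $\mathfrak m_1\otimes1$ and $1\otimes\mathfrak m_2$,

$$
S_F(E_1\otimes E_2)=S_{F_1}(E_1)\otimes S_{F_2}(E_2),\qquad \beta_F(E_1\otimes E_2)=\beta_{F_1}(E_1)\otimes\beta_{F_2}(E_2).
$$

If $n_i$ is supported on $F_i$, then $n_1\otimes n_2$ is supported on $F$. So the first identity and Lemma 1 show that $E_1\otimes E_2$ is flabby. The second identity and part 3 then give $E_1\otimes E_2\cong E(L_1\times L_2)$. ∎

## 3. An example and a generalization

**Example.** Let $L$ have rank $2$, with atoms $1,\dots,n$. At the atom $i$ we have $S=ky_{\hat1}$. The gluing step adjoins one vector $e_i$ of degree $1$, with $y_je_i=\delta_{ij}y_{\hat1}$. So $T$ has graded dimensions $1,2n,1$, and $\beta_i(T)=0$ for every atom $i$.

In degree $1$, the socle of $T$ has basis $y_i-\sum_{j\ne i}e_j$, and $T/\mathfrak mT$ has basis $e_i$. In these bases, $\beta_{\hat0}(T)$ is the identity matrix minus the all-ones matrix. Its rank is $n-1$ if $n=1$ in $k$, and $n$ otherwise. By part 3, $\dim E(L)^1$ is $n+1$ in the first case and $n$ in the second, in agreement with [1].

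**Other algebras.** Let $L$ be any finite poset with a least element. Let $H$ be a commutative graded algebra with a homogeneous basis $\{y_F\}_{F\in L}$ satisfying (1), where $y_{\hat0}=1$ and the other $y_F$ have positive degree. Put $\operatorname{rk}F=\deg y_F$ and $H^F=H/\langle y_G:G\not\le F\rangle$.

Lemma 2 applies to each $H^F$, and the rest of Section 2 is unchanged. So parts 2 and 3 hold for $H$, and so does part 1 if $L$ has a greatest element. This covers every Artinian quotient of a polynomial ring by a monomial ideal. For $H=k[y]/(y^r)$, the poset is a chain and every module is pure. Part 3 is then the graded Jordan normal form.

## 4. Changing the characteristic

We now show the coefficients in the notation, writing $E(L;k)$ and $T_k$. We use one fixed order of the flats in Lemma 2. Let $Z_k(t)$ and $P_k(t)$ be the Hilbert series of $E(L;k)$ and of $E(L;k)/\mathfrak mE(L;k)$.

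**Corollary** ([1, Theorem E and §9.4]). *The polynomials $Z_k$ and $P_k$ depend only on $L$ and the characteristic of $k$. For every prime $p$, we have $Z_{\mathbb Q}\le Z_{\mathbb F_p}$ and $P_{\mathbb Q}\le P_{\mathbb F_p}$ coefficientwise, with equality for all but finitely many $p$.*

*Proof.* **Two dimension counts.** For pure modules $M$ and $N$,

$$
\dim y_FN=\sum_{G\ge F}\dim S_G(N), \tag{5}
$$

$$
\dim\operatorname{Hom}_H(M,N)=\sum_{G\in L}\dim\operatorname{Hom}_k\bigl(y_GM/\mathfrak my_GM,\ S_G(N)\bigr), \tag{6}
$$

where all maps preserve degree. To prove these, let $G$ be maximal outside an upper set $\Sigma$.

By Lemma 1, multiplication by $y_G$ maps $\operatorname{ann}_\Sigma N$ onto $S_G(N)$, with kernel $\operatorname{ann}_{\Sigma\cup\{G\}}N$. Growing $\Sigma$ from $\emptyset$ to $\{G\ge F\}$ gives (5).

In Lemma 3, the extensions of $f$ from $\Sigma$ to $\Sigma\cup\{G\}$ that still satisfy the hypothesis form a nonempty affine space. Their differences are exactly the homomorphisms $y_GM/\mathfrak my_GM\to y_GN$, that is, the graded linear maps into $S_G(N)$. Growing $\Sigma$ from $\emptyset$ to $L$ gives (6).

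**An integral form of $T$.** We use the following consequence of Smith normal form.

(K) If a map of finitely generated free abelian groups has the same nullity over every field, then taking its kernel commutes with $\otimes k$.

Run the construction of Lemma 2 over $\mathbb Z$. Each $S$ is a subgroup of a free abelian group, hence free. So every stage has a labelled $\mathbb Z$-basis. Call the result $T_{\mathbb Z}$.

We show by induction that tensoring each stage with $k$ gives the corresponding stage over $k$. Suppose this holds for the stage $M$ just before the step at $G$. For $F\ge G$, equation (2) and the labelled basis give

$$y_FT_k=y_F(M\otimes k)=(y_FM)\otimes k.$$

The dimensions of these spaces do not depend on $k$. By (5) and descending induction on $F\geq G$, neither does the dimension of $S_G(T_k)=S_G(M\otimes k)$. Apply (K) to the map $v\mapsto(y_Jv)_{J\ne\hat0}$ on $y_GM$. It gives $S_G(M\otimes k)=S_G(M)\otimes k$, so the gluing step commutes with $\otimes k$.

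Thus $T_k=T_{\mathbb Z}\otimes k$, and each $\beta_F(T_k)$ comes from a fixed map of graded free abelian groups. Its graded rank depends only on $\operatorname{char}k$, and equals its graded rank over $\mathbb Q$ outside finitely many characteristics. The Hilbert series of $T_k$ and $T_k/\mathfrak mT_k$ do not depend on $k$. By part 3,

$$
T_k\cong E(L;k)\oplus\bigoplus_{F<\hat1}\operatorname{im}\beta_F(T_k)\otimes E(L^F;k).
$$

Induction on $d$ now proves every assertion except the inequalities.

**The inequalities.** By (6), $\dim\operatorname{End}(T_k)$ does not depend on $k$. So (K), applied to the equations $y_F\phi=\phi y_F$, gives $\operatorname{End}(T_k)=\operatorname{End}(T_{\mathbb Z})\otimes k$.

Idempotents lift from $A/pA$ to $A$ whenever $A$ is a $\mathbb Z_p$-algebra that is finitely generated as a $\mathbb Z_p$-module. Taking $A=\operatorname{End}(T_{\mathbb Z})\otimes\mathbb Z_p$, we obtain a direct summand $X$ of $T_{\mathbb Z}\otimes\mathbb Z_p$ with $X/pX\cong E(L;\mathbb F_p)$.

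Both $X$ and $X/\mathfrak mX$ are summands of free $\mathbb Z_p$-modules. So they are free, with graded ranks $Z_{\mathbb F_p}$ and $P_{\mathbb F_p}$. The module $X\otimes_{\mathbb Z_p}\mathbb Q_p$ is a summand of $T_{\mathbb Q_p}$ containing $1$. By the Theorem, it has $E(L;\mathbb Q_p)$ as a summand, which gives both inequalities. ∎
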